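\documentclass[a4paper,11pt]{scrarticle}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\supp}{supp}
\newcommand{\imm}{\operatorname{imm}}
\newcommand{\mVBP}{\mathsf{mVBP}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\title{A Short Proof of the Width Hierarchy of Monotone Algebraic Branching Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\"orfler and Rogovskyy recently proved that monotone algebraic branching programs (mABPs) form a strict hierarchy by width. Their main theorem says that, for $3\le w<k$, a width $w$ mABP for the iterated matrix multiplication polynomial $\imm_{k,n}$ has depth at least $\bigl(\frac{k}{w-1}\bigr)^{\frac12\lfloor n^{1/(w-2)}\rfloor-1}$. We give a short, self-contained proof of this theorem, which also removes the rounding. The proof is a single induction over the sub-programs of the given mABP. It uses neither projections nor densification.

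For $k>3w$, the same induction replaces $n^{1/(w-2)}$ in the exponent by $n^{1/\lfloor (w-1)/2\rfloor}$, which is the optimal power of $n$.
\end{abstract}

\section{Introduction}

Many separations that are open for general algebraic computation are known in the \emph{monotone} setting, where no cancellations occur. Building on work with Shamir \cite{SS80}, Snir \cite{Sni80} separated monotone formulas from monotone algebraic branching programs. Hrube\v{s} and Yehudayoff \cite{HY16} separated the latter from monotone circuits, and Yehudayoff \cite{Yeh19} separated monotone $\mathsf{VP}$ from monotone $\mathsf{VNP}$.

Within a single model, one can ask for the effect of the \emph{width}. With cancellations, Ben-Or and Cleve \cite{BC92} showed that branching programs of width $3$ simulate all formulas efficiently, and hence all programs of constant width. In contrast, Arvind, Joglekar and Srinivasan \cite{AJS09} found an infinite width hierarchy for monotone circuits. For mABPs, D\"orfler and Rogovskyy \cite{DR26} proved that every additional unit of width helps. Their proof brings the program into a normal form, compresses width $2$ programs by means of a switching lemma, and then alternates between a Decomposition Lemma and a Densification Lemma.

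Subsequently, Komarath and Narayanan \cite{KN26} determined the bounded-width monotone complexity of coloured isomorphism polynomials of fixed connected graphs. They obtain arbitrarily large polynomial gaps between consecutive widths. Their polynomials have constant degree, so their results do not cover the superpolynomial bound of \cite{DR26}.

\subsection{Our Contributions}

\minisec{A Short Proof of the Width Hierarchy}
We prove that, for all $3\le w<k$, a width $w$ mABP whose output has the same support as $\imm_{k,n}$ has depth at least
\[
\left(\frac{k}{w-1}\right)^{\frac12 n^{1/(w-2)}-1}
\]
(Theorem~\ref{thm:main}). This is \cite[Theorem 4.8]{DR26} without the floor, so all consequences drawn from that theorem carry over. The entire proof is in Section~\ref{sec:separation} and relies on no outside result.

\minisec{A Sharper Exponent for Larger Matrices}
The lower and upper bounds in \cite{DR26} involve different powers of $n$. A small change to our induction closes this gap when $k>3w$ (Theorem~\ref{thm:sharp}). The main proof does not depend on this addition.

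\minisec{Relation to Earlier Arguments}
The bound $k^{m-1}$ in Lemma~\ref{lem:growth} is Snir's growth function \cite{Sni80}, and measuring every sub-computation against it is his idea. Lowering the width at the price of a factor $d^2$, where $d$ is the depth, comes from the Decomposition Lemma of \cite{DR26}. Our Lemma~\ref{lem:two} is related to their observation that a width $2$ program has at most two constant-edge components of each degree. An induction on the width that tracks the fraction of computed monomials already appears in \cite{AJS09}. The saving of two units of width in Section~\ref{sec:sharp} has a counterpart in the rank recurrence of \cite{KN26}. What we add is an induction hypothesis, Lemma~\ref{lem:decay}, that holds for all sub-programs and is preserved by small cuts.

\section{Preliminaries}

\subsection{Basic Notions}

We write $\supp(f)$ for the set of monomials that occur in a polynomial $f$. For $k\times k$ matrices of variables $\mathbf X^{(i)}=(x^{(i)}_{\kappa,\lambda})$ and $n\ge1$, let
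\[
\imm_{k,n}:=(\mathbf X^{(1)}\cdots\mathbf X^{(n)})_{1,1}
=\sum_{a_1,\dots,a_{n-1}\in\{1,\dots,k\}}\ \prod_{i=1}^n x^{(i)}_{a_{i-1},a_i},
\qquad a_0=a_n=1 .
\]
This polynomial has $k^{n-1}$ monomials, one for each choice of the indices $a_1,\dots,a_{n-1}$.

\subsection{Algebraic Branching Programs}

An \emph{mABP} of \emph{depth} $d$ is a directed graph with layers $0,\dots,d$, where layer $0$ is $\{s\}$ and layer $d$ is $\{t\}$. Every edge leads from one layer to the next and is labeled by an affine linear form with non-negative real coefficients. Let $f_{u\to v}$ be the sum, over all $u$-$v$ paths, of the product of the labels on the path. The mABP computes $f_{s\to t}$. Its \emph{width} is the maximum number of vertices in a layer, and its \emph{size} is the total number of vertices. The class $\mVBP_w$ consists of the polynomial families that have mABPs of width at most $w$ and polynomial size.

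\section{Proof Overview}

Since nothing cancels, every vertex of an mABP for $\imm_{k,n}$ has a well-defined degree. The \emph{segment} between two vertices whose degrees differ by $m$ can produce at most $k^{m-1}$ monomials, and we call the fraction that it does produce its \emph{density}. The whole program has density $1$. We show that density decays exponentially with the degree, and the faster the narrower the segment is.

There are two cases. Suppose first that all paths of a segment pass through some $w-1$ vertices of intermediate degree. Then we split the segment there and gain a factor $\frac{w-1}{k}$. Otherwise, every layer spends a vertex on the initial or the final degree. Trimming one degree off each end then leaves a narrower segment, at the price of a factor $d^2$ for the choice of its endpoints. The faster decay in the narrower segment pays for this factor. Segments of width $2$ always fall into the first case.

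The difference from \cite{DR26} lies in the first case. There, a layer of vertices of intermediate degree is used once, to bound the density by $\frac wk$. Their width reduction therefore needs a density above $\frac wk$, which has to be restored after every step. We continue the induction on both sides of the layer. The gains then multiply, and no step needs a lower bound on the density.

\section{The Separation}
\label{sec:separation}

Throughout, let $w<k$ and let $A$ be an mABP of width at most $w$ and depth $d$ with $\supp(f_{s\to t})=\supp(\imm_{k,n})$. We delete all edges labeled $0$, and then all vertices that lie on no $s$-$t$ path.

\subsection{Segments and Cuts}

\begin{lemma}
\label{lem:growth}
Every $f_{s\to v}$ is homogeneous, and its degree, denoted $\deg v$, increases by $0$ or $1$ along each edge. If there is a $u$-$v$ path and $m=\deg v-\deg u\ge1$, then $|\supp(f_{u\to v})|\le k^{m-1}$.
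\end{lemma}
\begin{proof}
Suppose there is a $u$-$v$ path, and fix monomials $p$ of $f_{s\to u}$ and $q$ of $f_{v\to t}$. By monotonicity, $pgq$ is a monomial of $\imm_{k,n}$ for every monomial $g$ of $f_{u\to v}$. Hence all these $g$ have the same degree. For $u=s$, this is the claimed homogeneity. In general, $pg$ occurs in $f_{s\to v}$, so $\deg g=\deg v-\deg u$. For an edge $uv$ this number is $0$ or $1$, as labels are affine.

The monomial $pq$ has a variable from all but $m$ of the matrices. It fixes the index $a_i$ of $pgq$ unless it misses both $\mathbf X^{(i)}$ and $\mathbf X^{(i+1)}$. This happens for at most $m-1$ values of $i$, which leaves at most $k^{m-1}$ possibilities for $g$.
\end{proof}

If there is a $u$-$v$ path and $m=\deg v-\deg u\ge1$, we call the union of all $u$-$v$ paths the \emph{segment} $A[u,v]$. It is an mABP with its own layers and width. Its \emph{degree} is $m$, and its \emph{density} is
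\[
\rho(u,v):=\frac{|\supp(f_{u\to v})|}{k^{m-1}}\le 1 .
\]
In particular, $A=A[s,t]$ has degree $n$ and density $1$. A vertex $z$ of $A[u,v]$ is \emph{inner} if $\deg u<\deg z<\deg v$. A \emph{cut} of $A[u,v]$ is a set of inner vertices that meets every $u$-$v$ path. For example, a layer consisting only of inner vertices is a cut. So is the set of all vertices of one degree strictly between $\deg u$ and $\deg v$.

\begin{lemma}[Cut Lemma]
\label{lem:cut}
Every cut $C$ of $A[u,v]$ contains a vertex $z$ with
\[
\rho(u,v)\le\frac{|C|}{k}\,\rho(u,z)\,\rho(z,v).
\]
\end{lemma}
\begin{proof}
An inner vertex $z$ splits the degree as $m=m_1+m_2$. The number of monomials produced by the $u$-$v$ paths through $z$ is at most
\begin{equation}
\label{eq:through}
\rho(u,z)k^{m_1-1}\cdot\rho(z,v)k^{m_2-1}=\tfrac1k\,\rho(u,z)\,\rho(z,v)\cdot k^{m-1}.
\end{equation}
Sum over $z\in C$ and bound each term by the largest one.
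\end{proof}

\begin{corollary}
\label{cor:inner}
Every segment has at most $w-1$ inner vertices in each layer, and hence at most $(w-1)d$ in total.
\end{corollary}
\begin{proof}
An inner vertex of a segment is also inner in $A$. A layer with $w$ inner vertices would thus be a cut of $A$, giving $1=\rho(s,t)\le \frac wk<1$.
\end{proof}

\subsection{Segments of Width 2}

\begin{lemma}
\label{lem:two}
A segment $A[u,v]$ of width at most $2$ and degree at least $2$ has a cut of size at most $2$.
\end{lemma}
\begin{proof}
If some layer consists only of inner vertices, it is such a cut. So assume that each layer has at most one inner vertex. Let $\ell$ be the first layer of the segment with no vertex of degree $\deg u$, and let $\ell'$ be the last one with no vertex of degree $\deg v$. Let $C$ be the set of inner vertices in these two layers, so $|C|\le2$.

Every $u$-$v$ path has an inner vertex $z$, say in layer $j$. If $j\ge\ell$, then the vertex of the path in layer $\ell$ has degree above $\deg u$ and at most $\deg z$, so it lies in $C$. Symmetrically, the path meets $C$ if $j\le\ell'$. In the remaining case $\ell'<j<\ell$, layer $j$ contains vertices of the three degrees $\deg u$, $\deg z$ and $\deg v$, which is impossible in width $2$.
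\end{proof}

\subsection{The Induction}

Now let $w\ge3$. Put $\beta:=\frac{w-1}{k}<1$ and define the real number $N\ge2$ by $d^2=\beta^{2-N}$.

\begin{lemma}[Decay Lemma]
\label{lem:decay}
Let $2\le b\le w$ and $M:=N^{b-2}$. Every segment $A[u,v]$ of degree $m$ and width at most $b$ satisfies
\[
\rho(u,v)\le\beta^{\frac mM-1}.
\]
\end{lemma}
\begin{proof}
We use induction on $m$, for all $b$ at once. For $m\le M$ the claim follows from $\rho(u,v)\le1$. So let $m>M$, and in particular $m\ge2$.

\emph{Case 1: The segment has a cut of size at most $w-1$.} The Cut Lemma splits it into two segments of width at most $b$ and of degrees $m_1,m_2<m$ with $m_1+m_2=m$. By induction,
\[
\rho(u,v)\le\beta\cdot\beta^{\frac{m_1}M-1}\cdot\beta^{\frac{m_2}M-1}=\beta^{\frac mM-1}.
\]

\emph{Case 2: There is no such cut.} Then $b\ge3$ by Lemma~\ref{lem:two}, so $m>M\ge N\ge2$. Moreover, by Corollary~\ref{cor:inner}, no layer consists only of inner vertices. Hence every layer has at most $b-1$ inner vertices.

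Apply the Cut Lemma to $A[u,v]$ and its vertices of degree $\deg u+1$, obtaining a vertex $y$. Apply it again to $A[y,v]$ and its vertices of degree $\deg v-1$, obtaining a vertex $z$. Both cuts have size at most $(w-1)d$, and densities are at most $1$, so
\[
\rho(u,v)\le\beta d\cdot\rho(y,v)\le(\beta d)^2\cdot\rho(y,z).
\]
The segment $A[y,z]$ has degree $m-2\ge1$. It consists of inner vertices of $A[u,v]$, so its width is at most $b-1$. By induction, $\rho(y,z)\le\beta^{(m-2)\frac NM-1}$. It remains to check that
\begin{equation}
\label{eq:pay}
(\beta d)^2\cdot\beta^{(m-2)\frac NM-1}\le\beta^{\frac mM-1}.
\end{equation}
Since $d^2=\beta^{2-N}$ and $m\ge M\ge N\ge 1$, the exponent of $\beta$ on the left is
\[
3-N+(m-2)\frac NM\ \ge\ 1+N\Bigl(\frac mM-1\Bigr)\ \ge\ \frac mM .\qedhere
\]
\end{proof}

\subsection{Concluding the Proof}

\begin{theorem}
\label{thm:main}
For $3\le w<k$, every width $w$ mABP computing a polynomial $f$ with $\supp(f)=\supp(\imm_{k,n})$ has depth
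\[
d\ge\left(\frac{k}{w-1}\right)^{\frac12n^{1/(w-2)}-1}.
\]
\end{theorem}
\begin{proof}
The Decay Lemma with $b=w$ gives $1=\rho(s,t)\le\beta^{n/N^{w-2}-1}$. Hence $N\ge n^{1/(w-2)}$, and $d=(1/\beta)^{N/2-1}$ by the definition of $N$.
\end{proof}

\begin{corollary}
$\mVBP_w\subsetneq\mVBP_k$ for all $1\le w<k$.
\end{corollary}
\begin{proof}
The polynomial $\imm_{k,n}$ has an mABP of width $k$ and depth $n$. For $w\ge3$, Theorem~\ref{thm:main} shows that width $w$ requires superpolynomial size. For $w\le2$ and $n\ge2$, a width $w$ program would have a cut of size at most $w$: use Lemma~\ref{lem:two} if $w=2$, and any inner vertex if $w=1$. The Cut Lemma would then give $1\le\frac wk$.
\end{proof}

\section{A Sharper Exponent for Larger Matrices}
\label{sec:sharp}

The two layers chosen in Lemma~\ref{lem:two} are useful at every width. If $k$ is large enough to pay for both of them, each step lowers the width by two.

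\begin{theorem}
\label{thm:sharp}
Let $w\ge3$, $k>3w$ and $r=\lfloor\frac{w-1}2\rfloor$. Every width $w$ mABP computing a polynomial $f$ with $\supp(f)=\supp(\imm_{k,n})$ has depth $d\ge\bigl(\frac k{3w}\bigr)^{\frac12n^{1/r}-1}$.
\end{theorem}
\begin{proof}
This time put $\beta:=\frac{3w}k$, and again define $N\ge2$ by $d^2=\beta^{2-N}$. We show that the bound of the Decay Lemma holds for $1\le b\le w$ with $M:=N^{\lfloor(b-1)/2\rfloor}$. The theorem then follows from $\rho(s,t)=1$ as before.

We use induction on $m$ and may assume $m>M$. Define $\ell$, $\ell'$ and $C$ as in the proof of Lemma~\ref{lem:two}, so $|C|\le2w$. By \eqref{eq:through} and induction, the paths that meet $C$ contribute at most $\frac{2w}k\beta^{m/M-2}=\frac23\beta^{m/M-1}$ to $\rho(u,v)$. If there are no other paths, we are done.

Consider a path that avoids $C$. By the case distinction in that proof, each of its inner vertices shares its layer with vertices of degrees $\deg u$ and $\deg v$. Hence $b\ge3$ and $m>M\ge N\ge2$. The path visits a vertex $y$ of degree $\deg u+1$ and later a vertex $z$ of degree $\deg v-1$. All of its vertices in between are inner, so $A[y,z]$ has width at most $b-2$.

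There are at most $(wd)^2$ such pairs $(y,z)$. Since $f_{u\to y}$ and $f_{z\to v}$ have one monomial each by Lemma~\ref{lem:growth}, a pair contributes at most $\rho(y,z)/k^2$. By induction and the calculation for \eqref{eq:pay}, the paths that avoid $C$ contribute at most
\[
\tfrac19(\beta d)^2\cdot\beta^{(m-2)\frac NM-1}\le\tfrac19\beta^{\frac mM-1}.
\]
Adding the two contributions completes the induction.
\end{proof}

By \cite[Corollary 8.1]{DR26}, for $k\ge2$ and $w\ge3$ the polynomial $\imm_{k,n}$ has a width $w$ mABP of depth $O\bigl(n\cdot k^{r(\lceil n^{1/r}\rceil-1)}\bigr)$. For fixed $w\ge3$ and $k>3w$, the optimal depth is therefore $2^{\Theta(n^{1/r})}$.

\section{AI Methodology}

The proofs and the text of this paper were produced by an AI model (Claude). They have not been refereed or formally verified.

\end{document}
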